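\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Mnu}{\mathrm{M}_n^{(u)}}
\newcommand{\Tnu}{\mathrm{T}_n^{(u)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lE}{\mathsf{E}}
\newcommand{\lW}{\mathsf{W}}
\newcommand{\lN}{\mathsf{N}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\bar n}
\newcommand{\red}{\operatorname{red}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\tod}{\xrightarrow[n\to\infty]{(d)}}

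\title{The subcritical phase of block-weighted tree-rooted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random tree-rooted planar maps with a weight $u$ per $2$-connected block, below the critical weight $u_C$ found by Albenque, Fusy and Salvy. We couple such a map, and also the uniform $2$-connected tree-rooted map, with a uniform tree-rooted map of explicit size, so that distances agree up to roughly the square root of the diameter. This gives the diameter exponent and the scaling limit of the spanning tree. Combined with a recent theorem on uniform tree-rooted maps, it shows that the scaling limit is the $\sqrt2$-Liouville quantum gravity sphere for all $u<u_C$, which completes the phase diagram. For weights depending on the size $n$, we give a necessary and sufficient condition for this convergence. It is lost at distance $n^{-1/(d+1)+o(1)}$ from $u_C$, where $d$ is the dimension of the limit, well before the giant block disappears.
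\end{abstract}

\section{Introduction}

A \emph{tree-rooted map} is a rooted planar map together with one of its spanning trees. Let $\Mnu$ be a random tree-rooted map with $n$ edges, drawn with a weight $u$ per $2$-connected block. Albenque, Fusy and Salvy~\cite{AFS} proved that $\Mnu$ has a macroscopic block exactly when
\[
u<u_C=\frac{9\pi(4-\pi)}{420\pi-81\pi^2-512}\simeq 3.02,
\]
and that for $u\ge u_C$ it converges after rescaling to the Brownian Continuum Random Tree (CRT); for $u>u_C$ see also~\cite{Stu20}. They left open the geometry for $u<u_C$. In particular they asked whether the known bounds on the growth exponent of the uniform tree-rooted map $\M_n=\M_n^{(1)}$ extend to this phase, and to the uniform $2$-connected tree-rooted map $\B_n$, which we regard as the case $u=0$.

The case $u=1$ is now well understood. Gwynne and Pfeffer~\cite{GP} showed that $\M_n$ has diameter $n^{1/d+o(1)}$, where $d\in[3.55,3.64]$ is the dimension of $\sqrt2$-Liouville quantum gravity (LQG). A recent preprint of OpenAI~\cite{OAI} proves that $a_n^{-1}\M_n$ converges to the $\sqrt2$-LQG sphere $\cS$ for some deterministic sequence $(a_n)$. These results describe the largest block of $\M_n$. However, its size is random, so they give information on $\B_k$ only on average over $k$. For undecorated maps, this difficulty has been overcome by restriction arguments~\cite{BCFS}, by growth schemes~\cite{Fle}, and by Stufler's common-core transfer method~\cite{Stu26}. The last of these yields the Brownian sphere as the limit of $2$-connected maps and of subcritical block-weighted maps; quadrangulations had been treated in~\cite{AW,FS}. Tree-rooted maps are among the models mentioned for future work in~\cite{Stu26}.

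We obtain three results. The first is a coupling (Theorem~\ref{thm:coupling}). For $0\le u<u_C$, set
\begin{equation}\label{eq:theta}
\theta(u)=\frac{1-u/u_C}{1+u\,(7-\frac{64}{3\pi})},\qquad
\alpha=\theta(1)=\frac{3\pi-8}{3(4-\pi)}\simeq0.553,\qquad
\nb=\max\Big(1,\Big\lfloor\frac{\theta(u)\,n}{\alpha}\Big\rfloor\Big).
\end{equation}
Then $\Mnu$ and $\M_{\nb}$ can be coupled so that their distances agree up to $n^{1/(2d)+o(1)}$ and their encoding walks agree up to $n^{1/4+o(1)}$. Second, for every such $u$, the spanning tree rescaled by $\sqrt{\nb}$ converges to the CRT, and the map rescaled by $a_{\nb}$ converges to $\cS$ (Theorem~\ref{thm:limit}). Third, we determine all the sequences of weights $u=u_n$ for which these two limits hold (Theorem~\ref{thm:window}). For $u_n=u_C-n^{-\beta}$, one block dominates all the others whenever $\beta<1/2$, but the first limit is lost at $\beta=1/3$ and the second already at $\beta=1/(d+1)\simeq0.22$.

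The preprint~\cite{OAI} is used only for the statements that involve $\cS$. The main new step is a coupling of $\B_n$ with $\B_{n'}$ for nearby sizes, obtained by exchanging a few mesoscopic pieces of the map. It is inspired by the exchange of patterns in Kesten's ratio limit theorem for self-avoiding walks~\cite{Kes}. Unlike the method of~\cite{Stu26}, it does not presuppose a scaling limit, and it gives a rate. Some remaining questions are listed in the last section.

\section{Block-decomposition of Mullin words}

An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$, and \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. The letters $c,C$ denote positive constants which may change from line to line and never depend on $n$ or $u$. Statements proved for all sequences of parameters in a given range hold uniformly in that range.

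\subsection{Words and blocks}

Given a tree-rooted map $\m$ with $|\m|$ edges, walk around its spanning tree $\tau(\m)$ from the root corner. Write $\lE$ (resp.\ $\lW$) when following a tree edge for the first (resp.\ second) time, and $\lN$ (resp.\ $\lS$) when crossing another edge for the first (resp.\ second) time. Read the letters as unit steps in $\mathbb Z^2$, and call a word an \emph{excursion} if its walk stays in $\mathbb Z_{\ge0}^2$ and ends at the origin. Mullin's bijection~\cite{Mul,Ber} identifies tree-rooted maps of size $n$ with excursions of length $2n$; there are $\mathrm{Cat}_n\mathrm{Cat}_{n+1}\asymp16^nn^{-3}$ of them. We write $L(w)$ for the length of a word $w$, and call $4^{-L(w)}$ its \emph{weight}. The letters $\lE,\lW$ form the \emph{horizontal subword} and $\lN,\lS$ the \emph{vertical subword}. In each of them, letters are matched like parentheses.

For $0\le i\le2|\m|$, let $Z_\m(i)\in\mathbb Z^2$ be the position of the walk and $v_\m(i)$ the vertex visited at time $i$. Let $D_\m(i,j)$ be the graph distance between $v_\m(i)$ and $v_\m(j)$. To compare maps of different sizes, we view $Z_\m$ and $D_\m$ as functions on $[0,1]$ and $[0,1]^2$ through $t\mapsto\lfloor2|\m|t\rfloor$, and write $\|\cdot\|$ for the supremum norm. Maps and their spanning trees are equipped with the image of Lebesgue measure under this parametrization, which is proportional to the degree in $\m$. Pairing equal times gives both a correspondence and a coupling of the measures. Hence the Gromov--Hausdorff--Prokhorov (GHP) distance satisfies
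\begin{equation}\label{eq:ghp}
d_{\mathrm{GHP}}(r\cdot\m,\,r\cdot\m')\le r\,\|D_\m-D_{\m'}\|\qquad(r>0).
\end{equation}

Inserting a tree-rooted map in a corner of another one amounts to inserting its word as a factor. So a nonempty excursion is $2$-connected if and only if no proper nonempty factor of it is an excursion. Tutte's decomposition (see~\cite[Section~2]{AFS}) says that every nonempty excursion can be written uniquely as
\begin{equation}\label{eq:tutte}
\m=x_1e_1x_2e_2\cdots x_{2k}e_{2k},
\end{equation}
where the letters $x_1\cdots x_{2k}$ form a $2$-connected map, the \emph{root block}, and the \emph{pendant maps} $e_j$ are possibly empty excursions. Iterating gives the \emph{block tree}~\cite{AB,AFS}. Its root carries the root block and has $2k$ children, whose subtrees are the block trees of $e_1,\dots,e_{2k}$. It has $L(\m)+1$ nodes.

We need a similar decomposition for all words. A word is \emph{reduced} if no nonempty factor of it is an excursion.

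\begin{lemma}\label{lem:red}
Every word $w$ can be written uniquely as $e_0x_1e_1\cdots x_re_r$, where $x_1\cdots x_r$ is reduced and the $e_j$ are excursions. We set $\red(w)=x_1\cdots x_r$ and $R(w)=r$.
\end{lemma}

\begin{proof}
If two excursion factors overlap or are adjacent, each one starts at a point which dominates the starting point of the other. These points are thus equal, and the union of the factors is an excursion. So the maximal excursion factors are separated by letters $x_1,\dots,x_r$. Inserting or deleting an excursion factor preserves the property of being an excursion. Therefore, in any expression $e_0x_1e_1\cdots x_re_r$ with excursions $e_j$, the word $x_1\cdots x_r$ is reduced if and only if no $x_j$ lies in an excursion factor of $w$. This gives existence and uniqueness.
\end{proof}

\subsection{The probabilistic model}

We recall the following from~\cite[Sections~3 and~4.1]{AFS}. The series $B(y)=\sum_k b_ky^k=1+2y+\cdots$ of $2$-connected tree-rooted maps satisfies $b_k\sim c\,\rho_B^{-k}k^{-3}$. For $u>0$, the block tree $\Tnu$ of $\Mnu$ is a Bienaym\'e--Galton--Watson tree conditioned to have $2n$ edges, with offspring distribution
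\[
\mu^u(2k)=\frac{u^{\mathbf 1_{k\neq0}}\,b_k\,y^k}{uB(y)+1-u},\qquad y=y(u)\in(0,\rho_B].
\]
Given the tree, the blocks are independent and uniform with the prescribed sizes. For $u\le u_C$ one has $y=\rho_B$, so that $\mu^u(2k)\asymp uk^{-3}$ for $k\ge1$, and the mean of $\mu^u$ is $1-\theta(u)$ with $\theta$ as in~\eqref{eq:theta}. For $u\ge u_C$ the mean is $1$, and we set $\theta(u)=0$.

Take a sequence of i.i.d.\ uniform letters, and let $\M^\circ$ be its longest prefix which is an excursion. The probability of an excursion is then proportional to its weight, and we call $\M^\circ$ the \emph{Boltzmann map}. Its block tree is an unconditioned tree with offspring distribution $\mu^1$. Let $K$ be the size of its root block. Then
\begin{equation}\label{eq:boltz}
\PP(|\M^\circ|=k)\asymp\PP(K=k)\asymp k^{-3},\qquad\EE[1+L(\M^\circ)]=1/\alpha .
\end{equation}
Given $|\M^\circ|=k$, it has the law of $\M_k$. Given $K=k$, its root block has the law of $\B_k$, and its pendant maps are i.i.d.\ copies of $\M^\circ$, independent of the root block.

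\subsection{Distances in uniform tree-rooted maps}

A bi-infinite word of i.i.d.\ uniform letters encodes the infinite tree-rooted map $\M_\infty$. Let $d$ be its ball volume exponent~\cite{DG}. We only use that $3<d<4$.

\begin{quoted}[Gwynne--Pfeffer~\cite{GP}]\label{thm:GP}
For every $\eps>0$, w.o.p.\ one has
\[
n^{1/d-\eps}\le\diam(\M_n)\le n^{1/d+\eps}\qquad\text{and}\qquad D_{\M_\infty}(0,n)\le n^{1/d+\eps}.
\]
\end{quoted}

The first statement is~\cite[Theorem~1.9]{GP}. For the second, Gwynne, Holden and Sun~\cite{GHS19,GHS20} show that the submap encoded by $n$ consecutive letters has internal diameter at most $n^{\chi+\eps}$ w.o.p., for an exponent $\chi$ which equals $1/d$ by~\cite[Theorem~3.1]{GP}.

\begin{quoted}[OpenAI~{\cite[Theorem~1.1]{OAI}}]\label{thm:OAI}
There are deterministic $a_n>0$ such that $a_n^{-1}\M_n$, with the degree measure, converges in distribution for the GHP topology to the unit-area $\sqrt2$-LQG sphere $\cS$.
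\end{quoted}

The space $\cS$ is homeomorphic to the two-dimensional sphere, since the LQG metric induces the Euclidean topology~\cite{GM}. Theorem~\ref{thm:GP} forces $a_n=n^{1/d+o(1)}$.

Given $n$ and $\eps$, call a map $\m$ \emph{regular} if for all times $i,j$,
\begin{equation}\label{eq:reg}
D_\m(i,j)\le n^\eps|i-j|^{1/d}\qquad\text{and}\qquad|Z_\m(i)-Z_\m(j)|\le n^\eps|i-j|^{1/2}.
\end{equation}
As in~\cite{CFGN,AFS}, we pass such bounds to blocks by conditioning on an event of polynomial probability.

\begin{lemma}\label{lem:reg}
Fix $\eps>0$. Uniformly in $1\le k\le2n$, the maps $\M_k$ and $\B_k$ are regular w.o.p.
\end{lemma}

\begin{proof}
In $\M_\infty$, the bounds~\eqref{eq:reg} hold w.o.p.\ for all $0\le i,j\le30n$. They are trivial for $|i-j|\le n^\eps$, and otherwise follow from Theorem~\ref{thm:GP}, Hoeffding's inequality and a union bound. The map $\M^\circ$ read from the letters of positive index is attached to the rest of $\M_\infty$ by a single vertex, so it is isometrically embedded. By~\eqref{eq:boltz} we may condition on $|\M^\circ|=k$, which gives the claim for $\M_k$.

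Condition instead on $K=k$, and suppose that the root block violates~\eqref{eq:reg} at $(i,j)$. Given the block, \eqref{eq:boltz} and Markov's inequality show that, with probability at least $1/2$, we have $L(\M^\circ)\le30n$ and the corresponding times in $\M^\circ$ differ by at most $8|i-j|$. Then $\M_\infty$ violates~\eqref{eq:reg} with $\eps/2$ in place of $\eps$. This gives the claim for $\B_k$.
\end{proof}

\section{Coupling of maps of nearby sizes}\label{sec:coupling}

Set $\varrho(\m,\m')=\max(\|D_\m-D_{\m'}\|,\|Z_\m-Z_{\m'}\|^{2/d})$. Since $2/d<1$, it satisfies the triangle inequality. In this section we prove the following.

\begin{proposition}\label{prop:near}
Fix $\eps,\delta>0$, and let $\Delta=\Delta_n$ be positive integers.
\begin{itemize}
\item[(a)] If $\Delta\le n^{0.55}$, there are couplings such that $\varrho(\B_n,\B_{n+\Delta})\le n^\eps\Delta^{1/d}$ w.h.p.
\item[(b)] If $\Delta\le n^{1-\delta}$, there are couplings such that $\varrho(\M_n,\M_{n+\Delta})\le n^\eps\Delta^{1/d}$ w.h.p.
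\end{itemize}
\end{proposition}

The range in (a) contains the window $n^{1/2+o(1)}$ in which the size of the largest block fluctuates.

\subsection{Arches and swaps}

An \emph{arch} is a word whose first letter is an $\lN$ matched with its last letter. Its \emph{type} is $(a,b)$ if the unmatched letters of its horizontal subword form $\lW^a\lE^b$. Two arches occurring in a word are nested or disjoint. If $w$ is an arch of type different from $(0,0)$, its end letters lie in no excursion factor of $w$, and $\red(w)$ is an arch of the same type.

Let $\m=w_1ww_2$ be an excursion, where $w$ is an arch of type different from $(0,0)$, and let $w'$ be an arch of the same type. Then $\m'=w_1w'w_2$ is an excursion. If $L(w),L(w')\le15\ell$, we say that $\m$ and $\m'$ \emph{differ by an $\ell$-swap}. We call $w$ \emph{active} if its first letter belongs to the root block of $\m$.

\begin{lemma}\label{lem:swap}
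Let $\m=w_1ww_2$ and $\m'=w_1w'w_2$ be as above.
\begin{itemize}
\item[(i)] If they are regular and differ by an $\ell$-swap, then $\varrho(\m,\m')\le Cn^\eps\ell^{1/d}$.
\item[(ii)] The same letters of $w_1$ and $w_2$ belong to the root block in $\m$ and in $\m'$, and $w'$ is active if and only if $w$ is. If they are inactive, the two root blocks are equal. If they are active, the root block of $\m'$ is obtained from that of $\m$ by replacing $\red(w)$ with $\red(w')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The end letters of $w$ represent an edge outside the tree. It forms a cycle with the $a+b$ tree edges represented by the unmatched letters of $w$, and the other letters of $w$ represent the edges inside this cycle. So $\m$ and $\m'$ differ only inside the cycle.

The times spent reading $w_1$ and $w_2$ correspond naturally in the two maps, and the walks agree at corresponding times. Consider a geodesic of $\m$ between the vertices visited at two such times. If it meets the cycle, replace the part between its first and last visits by a geodesic of $\m'$. All vertices of the cycle are visited while reading $w'$, so the new part has length at most $n^\eps(15\ell)^{1/d}$. By symmetry, distances at corresponding times differ by at most this amount. Finally, $\lfloor2|\m|t\rfloor$ and $\lfloor2|\m'|t\rfloor$ are within $O(\ell)$ of a pair of corresponding times, and~\eqref{eq:reg} concludes.

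(ii) Write $\m$ as in~\eqref{eq:tutte}, with root block $x$. If $w$ is inactive, it lies inside some $e_j$, and the swap only replaces $e_j$ by another excursion. If it is active, then $w=x_se_s\cdots e_{t-1}x_t$. The factor $x_s\cdots x_t$ of $x$ has nonzero type, so it is proper, hence reduced, and it equals $\red(w)$. Then $\m'$ has the form~\eqref{eq:tutte} with $x$ replaced by
\[
x'=x_1\cdots x_{s-1}\,\red(w')\,x_{t+1}\cdots x_{2k}.
\]
A proper nonempty excursion factor of $x'$ can be neither contained in $\red(w')$ nor disjoint from it. It therefore contains an end letter of this arch, hence the whole arch. Swapping back would give a proper nonempty excursion factor of $x$. So $x'$ is $2$-connected, and the uniqueness of~\eqref{eq:tutte} concludes.
\end{proof}

\subsection{Enumeration of holes}

We now define a family of arches which cannot be nested. Let $\ell\ge\ell_0$ be an integer, where $\ell_0$ is a large constant. Let $\Sigma$ be the set of types $(a,b)$ with $\sqrt\ell\le a,b\le2\sqrt\ell$, so that $\#\Sigma\asymp\ell$. A \emph{hole} is an arch with type in $\Sigma$, length in $[9\ell,15\ell]$, and vertical subword
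\[
\lN\ \lN g\lS\ \lN g'\lS\ \lS,\qquad\text{where $g,g'$ are Dyck words with }2\ell\le L(g),L(g')<4\ell .
\]
A hole has more than $4\ell$ vertical letters, while an arch strictly inside it has at most $4\ell$. Hence \emph{the holes of a word are pairwise disjoint}. Let $\cH_\sigma$ be the set of holes of type $\sigma$, and $\nu_\sigma$ the probability measure on $\cH_\sigma$ proportional to the weight.

\begin{lemma}\label{lem:count}
The following hold uniformly in $\sigma=(a,b)\in\Sigma$.
\begin{itemize}
\item[(i)] If $m\in[9\ell,15\ell]$ has the parity of $a+b$, the holes of type $\sigma$ and length $m$ have total weight $\asymp\ell^{-3}$. Thus $\cH_\sigma$ has weight $\asymp\ell^{-2}$, and $\nu_\sigma(L=m)\asymp1/\ell$.
\item[(ii)] The set of all arches of type $\sigma$ has weight $O(\ell^{-3/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=a+b$. A horizontal word of type $\sigma$ consists of $p+1$ Dyck words separated by the unmatched letters. For $i\ge p$ with the parity of $p$, there are thus $2^if(i)$ such words of length $i$, where
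\[
f(i)=2^{-i}\,\frac{p+1}{i+1}\binom{i+1}{(i-p)/2}\le Cp\,i^{-3/2}e^{-cp^2/i}.
\]
Moreover $f(i)\asymp1/\ell$ for $\ell/2\le i\le15\ell$. If $2^jv(j)$ vertical subwords of length $j$ are allowed, the arches with $i$ horizontal and $j$ vertical letters have weight
\begin{equation}\label{eq:shuffle}
2^{-i-j}\binom{i+j-2}{i}\,f(i)\,v(j).
\end{equation}

For holes, $v(j)=2^{-j}\sum\mathrm{Cat}_k\mathrm{Cat}_{k'}$, the sum being over $\ell\le k,k'<2\ell$ with $2k+2k'+6=j$. So $v(j)=0$ for $j>8\ell+2$, $v(j)=O(\ell^{-2})$ for all $j$, and $v(j)\asymp\ell^{-2}$ for even $j\in[4.4\ell,7.6\ell]$. A binomial variable with parameters $m-2$ and $1/2$, increased by $2$, takes such a value with probability $1/2-o(1)$. Summing~\eqref{eq:shuffle} over $i+j=m$ gives (i).

For general arches, $v(j)\le Cj^{-3/2}$. For fixed $i$, the numbers $2^{1-i-j}\binom{i+j-2}{i}$, $j\ge2$, form a negative binomial distribution, whose mass below $i/2$ is exponentially small in $i$. So the sum of~\eqref{eq:shuffle} over $j$ is at most $Ci^{-3/2}f(i)$. The total is at most $C\sum_ip\,i^{-3}e^{-cp^2/i}=O(p^{-3})$.
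\end{proof}

By Lemma~\ref{lem:swap}, an active hole $w$ contributes $R(w)$ letters to the root block. We measure how easily this contribution can be shifted by the \emph{overlap}
\[
\omega_\sigma(h)=\sum_r\min\big(\nu_\sigma(R=r),\,\nu_\sigma(R=r+2h)\big),\qquad
\omega(h)=\frac1{\#\Sigma}\sum_{\sigma\in\Sigma}\omega_\sigma(h).
\]

\begin{lemma}\label{lem:overlap}
There is an integer $h_\ell\in[\ell,2\ell]$ such that $\omega(h_\ell)\ge c\,\ell^{-4/5}$. Moreover $\omega(1)\ge c$.
\end{lemma}

\begin{proof}
Call an arch \emph{good} if $|R-\alpha L|\le\ell^{4/5}$ and all its excursion factors are shorter than $\ell$. Draw an arch of type $\sigma$ with probability proportional to its weight. By Lemma~\ref{lem:red}, given its reduction, the $R-1$ inserted excursions are i.i.d.\ copies of $\M^\circ$. Suppose that $R\le15\ell$. By~\eqref{eq:boltz}, one of them has length at least $\ell$ with probability $O(1/\ell)$. Truncating their lengths at $\ell$ changes the mean of the sum by $O(1)$ and leaves a variance $O(\ell\log\ell)$. By Chebyshev's inequality, the arch is not good with conditional probability $O(\ell^{-3/5}\log\ell)$. Lemma~\ref{lem:count} now gives
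\[
\nu_\sigma(\text{not good})\le C\,\ell^{2}\cdot\ell^{-3/2}\cdot\ell^{-3/5}\log\ell=o(1).
\]

Let $\gamma(r)=\nu_\sigma(\text{good},\,R=r)$. This event confines $L$ to $O(\ell^{4/5})$ values, so $\gamma(r)\le C\ell^{-1/5}$. Consequently $\min(\gamma(r),\gamma(r'))\ge c\,\ell^{1/5}\gamma(r)\gamma(r')$. Two independent samples $w,w'$ of $\nu_\sigma$ are both good, with $L(w)\le10\ell$ and $L(w')\ge14\ell$, with probability at least $c$. In that case $R(w')-R(w)$ is even, and it lies in $[2\ell,4\ell]$ because $4\alpha>2$ and $6\alpha<4$. Therefore
\[
\sum_{h=\ell}^{2\ell}\omega_\sigma(h)\ \ge\ c\,\ell^{1/5}\sum_{h=\ell}^{2\ell}\sum_r\gamma(r)\gamma(r+2h)\ \ge\ c\,\ell^{1/5}.
\]
Averaging over $\sigma$ and choosing the best $h$ proves the first claim.

For the second, take a good hole with $L\le15\ell-2$, and replace its second vertical letter $\lN$ by $\lE\lN\lW$. This is an injection into $\cH_\sigma$ which divides the weight by $16$. This $\lN$ is more than $2\ell$ letters away from its match, so it belongs to the reduction, say $x'\lN x''$. An excursion factor of $x'\lE\lN\lW x''$ which meets $\lE\lN\lW$ contains all three letters, and would give an excursion factor of $x'\lN x''$. So $x'\lE\lN\lW x''$ is reduced, and $R$ increases by exactly $2$. Hence $\omega_\sigma(1)\ge1/16-o(1)$.
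\end{proof}

\subsection{Construction of the coupling}

\begin{lemma}\label{lem:one}
Let $\ell\ge\ell_0$, and fix $\delta>0$.
\begin{itemize}
\item[(a)] If $\ell\le n^{0.55}$ and $h\in\{1,h_\ell\}$, then $\B_n$ and $\B_{n+h}$ can be coupled so that they differ by an $\ell$-swap with probability $1-O(\ell^{-1/5}+n^{-1/300})$.
\item[(b)] If $1\le h\le\ell\le n^{1-\delta}$, then $\M_n$ and $\M_{n+h}$ can be coupled so that they differ by an $\ell$-swap with probability $1-O(n^{-\delta/3})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The \emph{skeleton} of an excursion is obtained by replacing each hole with a symbol recording its type. Since holes cannot be nested, exchanging a hole for another one of the same type creates or destroys no other hole. Thus, given the skeleton of $\M^\circ$, its holes $w_i$ are independent with laws $\nu_{\sigma_i}$. By Lemma~\ref{lem:swap}(ii), the skeleton determines which holes are active. It therefore determines
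\[
\Lambda=\sum_{i\text{ active}}\omega_{\sigma_i}(h).
\]
Let $\Lambda_0=c_1n\,\ell^{-9/5}\ge c_1n^{1/100}$, where $c_1$ is a small constant.

\emph{Step 1: there are many usable holes.} We claim that, for $k\in\{n,n+h\}$,
\begin{equation}\label{eq:many}
\PP(\Lambda<\Lambda_0\mid K=k)=O(\ell^{-1/5}).
\end{equation}
Cut the first $2n$ letters of the i.i.d.\ word into segments of length $30\ell$. In each segment, add up $\omega_\sigma(h)$ over the holes it contains. These sums are i.i.d.\ and lie in $[0,3]$. By Lemmas~\ref{lem:count} and~\ref{lem:overlap}, their mean is at least $15\ell\cdot c\,\ell^{-2}\sum_\sigma\omega_\sigma(h)\ge c\,\ell^{-4/5}$. By Chernoff's bound their total exceeds $2\Lambda_0$ w.o.p. By~\eqref{eq:boltz} this remains true given $K=k$, and then all these letters belong to $\M^\circ$. The inactive holes lie in the pendant maps $e_j$, so their number is at most $\sum_{j\le2k}L(e_j)\mathbf 1_{L(e_j)\ge9\ell}/(9\ell)$. Its conditional mean is $O(n\ell^{-2})$, and Markov's inequality gives~\eqref{eq:many}.

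\emph{Step 2: a measure on pairs.} For each type $\sigma$, define a measure on $\cH_\sigma\times\cH_\sigma$ by
\[
\pi_\sigma=\sum_r\min\big(\nu_\sigma(R=r),\nu_\sigma(R=r+2h)\big)\;\nu_\sigma(\,\cdot\mid R=r)\otimes\nu_\sigma(\,\cdot\mid R=r+2h).
\]
Its marginals have densities $\psi_\sigma,\psi'_\sigma$ with respect to $\nu_\sigma$. Both take values in $[0,1]$ and have mean $\omega_\sigma(h)$.

Define a measure $\Pi$ on pairs of excursions $(\m,\m')$ as follows. Draw the skeleton of $\M^\circ$, and discard it if $\Lambda<\Lambda_0$. Choose an active hole $i$ with probability $\omega_{\sigma_i}(h)/\Lambda$. Fill it in $\m$ and $\m'$ according to $\pi_{\sigma_i}/\omega_{\sigma_i}(h)$. Fill every other hole $j$ with an independent sample of $\nu_{\sigma_j}$, the same in both maps. With respect to the law of $\M^\circ$, the marginals of $\Pi$ have densities
\[
F=\frac{\mathbf 1_{\Lambda\ge\Lambda_0}}{\Lambda}\sum_{i\text{ active}}\psi_{\sigma_i}(w_i),\qquad
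F'=\frac{\mathbf 1_{\Lambda\ge\Lambda_0}}{\Lambda}\sum_{i\text{ active}}\psi'_{\sigma_i}(w_i).
\]
By Lemma~\ref{lem:swap}(ii), on the support of $\Pi$ the root blocks differ by an $\ell$-swap, and $K(\m')=K(\m)+h$.

\emph{Step 3: the marginals are nearly correct.} Given the skeleton, each of the two sums above has independent terms in $[0,1]$ and mean $\Lambda$. By Chernoff's bound,
\[
\PP\big(\Lambda\ge\Lambda_0,\ |F-1|>\Lambda_0^{-1/3}\big)\le2\exp(-\Lambda_0^{1/3}/3),
\]
and likewise for $F'$. This is negligible even after division by $\PP(K=k)$. Moreover $F,F'\le K$, since there are at most $K$ active holes. Together with~\eqref{eq:many}, we get
\[
\EE\big[\,|F-1|\bigm|K=n\big]+\EE\big[\,|F'-1|\bigm|K=n+h\big]=O(\eta),\qquad\eta=\ell^{-1/5}+\Lambda_0^{-1/3}.
\]
Restrict $\Pi$ to the event $\{K(\m)=n\}=\{K(\m')=n+h\}$ and normalize it. Its marginals are within $O(\eta)$ in total variation of the laws of $\M^\circ$ given $K=n$ and given $K=n+h$. Taking root blocks, and composing with optimal couplings on both sides, proves (a).

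(b) Repeat the argument with $|\M^\circ|$ in place of $K$ and $L$ in place of $R$, declaring all holes active. By Lemma~\ref{lem:count}(i), all overlaps are now at least $c$. So we may take $\Lambda_0=c_1n/\ell$, and $\Lambda\ge\Lambda_0$ holds w.o.p.\ in Step~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Part (b) follows from Lemma~\ref{lem:one}(b), with $h=\Delta$ and $\ell=\max(\Delta,\ell_0)$, and from Lemmas~\ref{lem:reg} and~\ref{lem:swap}(i).

For (a), we increase the size in several steps. As long as the remaining gap $g$ is at least $\log^{10}n$, we use Lemma~\ref{lem:one}(a) with $\ell=\lfloor g/2\rfloor$ and $h=h_\ell$. The new gap lies between $0$ and $\lceil g/2\rceil$. There are $O(\log n)$ such steps, and each fails with probability $O(\log^{-2}n)$. We finish with fewer than $\log^{10}n$ steps with $h=1$ and $\ell=\lceil\log^{60}n\rceil$, each failing with probability $O(\log^{-12}n)$. Glue all these couplings together. W.h.p.\ no step fails and all the maps are regular. Lemma~\ref{lem:swap}(i) then gives $\varrho(\B_n,\B_{n+\Delta})\le n^\eps\Delta^{1/d}\log^Cn$, which suffices since $\eps$ is arbitrary.
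\end{proof}

\section{Probabilistic study of the subcritical phase}

From now on the weight $u=u_n\ge0$ may depend on $n$. We write $\theta=\theta(u_n)$ and define $\nb$ by~\eqref{eq:theta}. For $u>0$, let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu^u$, and let $X_j=\sum_{i\le j}(\xi_i-1)$, a walk with drift $-\theta$. By the cycle lemma, the unconditioned tree has $2n$ edges with probability
\[
p_n=\frac{\PP(X_{2n+1}=-1)}{2n+1}.
\]
Up to a cyclic shift, the depth-first sequence of offspring numbers of $\Tnu$ is distributed as $(\xi_1,\dots,\xi_{2n+1})$ given $X_{2n+1}=-1$.

\subsection{Comparison with the largest block}

Let $\B^*$ be the largest block of $\Mnu$, the first one in depth-first order in case of a tie. Given its size, it is uniform. The next statement is a quantitative version, uniform in $u$, of the comparison between a map and its core in~\cite{AW,FS}.

\begin{proposition}\label{prop:giant}
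Fix $\eps,\delta>0$ and assume that $\theta\ge n^{-1/2+\delta}$. Then w.h.p.\ $\big||\B^*|-\theta n\big|\le n^{1/2+\eps}$, all the other blocks have size at most $n^{1/2+\eps}$, and
\[
\|D_{\Mnu}-D_{\B^*}\|\le n^{\frac1{2d}+\eps}+\frac{C\log n}{\theta},\qquad
\|Z_{\Mnu}-Z_{\B^*}\|\le n^{\frac14+\eps}+\frac{C\log n}{\theta}.
\]
\end{proposition}

The case $u=0$ is trivial, so assume that $u>0$ and $\eps<\delta$. Set $s=n^{1/2+\eps}=o(\theta n)$. Let $G$ be the set of sequences of length $2n$ whose walk satisfies $|X_j+\theta j|\le s$ for all $j\le2n$. The following lemma is classical for fixed $u$, see~\cite{AL,Kor}. We include a proof because $u$ varies.

\begin{lemma}\label{lem:jump}
One has $p_n\ge c\,un^{-3}$. Read the offspring numbers of the $2n$ other nodes of $\Tnu$ in cyclic depth-first order, starting after the node of $\B^*$. This sequence is within $o(1)$ of $(\xi_1,\dots,\xi_{2n})$ in total variation, and it belongs to $G$ w.h.p.
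\end{lemma}

\begin{proof}
Truncation at $s$ and Kolmogorov's inequality give $\PP((\xi_i)_{i\le2n}\in G)\to1$. Let $x=\theta n$ and $q=\mu^u(2\lfloor x\rfloor)\ge c\,un^{-3}$. A sequence in $G$ has all its terms at most $2s+1$. It is completed into a sequence with $X_{2n+1}=-1$ by the even value $-X_{2n}=2x+O(s)$, which has probability $(1+o(1))q$, uniformly on $G$. The $2n+1$ cyclic shifts give disjoint events. It thus suffices to show that all other sequences with $X_{2n+1}=-1$ have total probability $o(nq)$.

Let $\eta=\delta/3$. Those with a term at least $\eta x$ contribute at most
\[
(2n+1)\,\PP\big((\xi_i)_{i\le2n}\notin G\big)\max_{j\ge\eta x}\mu^u(j)=o(nq).
\]
For the remaining ones, $\sum_i\xi_i\mathbf 1_{\xi_i<\eta x}$ exceeds its mean by at least $x$. Its variance is at most $Cun\log n$. By Bennett's inequality, their probability is at most $(Cun\log n/(\eta x^2))^{1/\eta}=O(un^{-3})=o(nq)$.
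\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
Let $k=|\B^*|$ and write $\Mnu=w_1\,x_1e_1\cdots x_{2k}e_{2k}\,w_2$, where $\B^*=x_1\cdots x_{2k}$ and $w_1w_2$ is an excursion. Assume that the sequence of Lemma~\ref{lem:jump} is in $G$. Its walk ends at $-2k$, so $|2k-2\theta n|\le s$, and all other blocks have at most $2s+1$ letters.

The walk first hits $-j$ at time $T_j=L(x_1e_1\cdots x_je_j)$, the number of nodes in the first $j$ subtrees. Hence $|j-\theta T_j|\le s$ for $j\le2k$, and $L(w_1)\le2n-T_{2k}\le2s/\theta$. Let $J(i)$ be the number of letters of $\B^*$ among the first $i$ letters of $\Mnu$. Since $x_j$ is at position $L(w_1)+T_{j-1}+1$, we get $|J(i)-\theta i|\le Cs$ for all $i$, and so
\begin{equation}\label{eq:time}
\sup_{t\in[0,1]}\big|J(\lfloor2nt\rfloor)-\lfloor2kt\rfloor\big|\le Cs .
\end{equation}

We treat distances and walks together. For a block $\mathfrak b$, let $\Gamma(\mathfrak b)=\diam(\mathfrak b)$ and $\Gamma_0=n^\eps(3s)^{1/d}$ in the first case. Let $\Gamma(\mathfrak b)=\|Z_{\mathfrak b}\|$ and $\Gamma_0=n^\eps(3s)^{1/2}$ in the second. Let $Y$ be the largest sum of $\Gamma$ along a descending path of blocks avoiding $\B^*$. By induction on~\eqref{eq:tutte}, $Y$ bounds the distances to the root (resp.\ the norm of the walk) in each $e_j$ and in $w_1w_2$. Therefore, in the respective cases,
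\begin{equation}\label{eq:proj}
|D_{\Mnu}(i,j)-D_{\B^*}(J(i),J(j))|\le4Y,\qquad|Z_{\Mnu}(i)-Z_{\B^*}(J(i))|\le2Y .
\end{equation}
By Lemma~\ref{lem:reg}, w.h.p.\ all blocks are regular, and then $\Gamma\le\Gamma_0$ for all blocks except $\B^*$. The same lemma gives $\EE[\Gamma(\B_j)]\le Cj^{2/3}$. Let $\lambda=\min(c\theta,1/\Gamma_0)$ with $c$ small. Since $e^z\le1+2z$ on $[0,1]$ and $2j\mu^u(2j)\asymp(1-\theta)j^{-2}$,
\[
\phi:=\sum_{j\ge1}2j\,\mu^u(2j)\,\EE\big[e^{\lambda\Gamma(\B_j)}\mathbf 1_{\Gamma(\B_j)\le\Gamma_0}\big]\le(1-\theta)(1+C\lambda)\le\min(1,Cu).
\]
In the unconditioned tree, consider the descending paths of $m$ blocks starting at the root, on which $\Gamma\le\Gamma_0$ and the sum of $\Gamma$ is at least $r$. Their expected number is at most $\phi^me^{-\lambda r}$. Sum over $1\le m\le n$ and over the first $2n+1$ nodes in depth-first order as starting points, and divide by $p_n$. We find that $\Tnu$ contains such a path with probability at most $Cn^5e^{-\lambda r}$. So w.h.p.
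\[
Y\le\frac{6\log n}{\lambda}\le6\,\Gamma_0\log n+\frac{C\log n}\theta .
\]
Together with~\eqref{eq:time}, \eqref{eq:proj} and the regularity of $\B^*$, this proves the proposition with $2\eps$ in place of $\eps$.
\end{proof}

\subsection{Scaling limit in the subcritical case}

\begin{theorem}\label{thm:coupling}
Fix $\eps,\delta>0$, and let $u=u_n\ge0$ satisfy $\theta\ge n^{-1/2+\delta}$. Then $\Mnu$ and the uniform tree-rooted map $\M_{\nb}$ can be coupled so that w.h.p.
\[
\|D_{\Mnu}-D_{\M_{\nb}}\|\le n^{\frac1{2d}+\eps}+\frac{C\log n}{\theta}
\qquad\text{and}\qquad
\|Z_{\Mnu}-Z_{\M_{\nb}}\|\le n^{\frac14+\eps}+\frac{C\log n}{\theta}.
\]
\end{theorem}

\begin{proof}
We may take $\eps<\min(\delta/2,1/40)$. By Proposition~\ref{prop:giant}, it suffices to couple $\B_k$ with $\M_{\nb}$, for any sequence $k$ with $|k-\theta n|\le n^{1/2+\eps}$, so that $\varrho(\B_k,\M_{\nb})\le Cn^{1/(2d)+2\eps}$ w.h.p. Let $m=\lfloor k/\alpha\rfloor$. We use three couplings, each with an error of this order.

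First, by Proposition~\ref{prop:giant} with $u=1$, the map $\M_m$ is close to its largest block. Given its size $k'$, this block has the law of $\B_{k'}$, and $|k'-k|\le Ck^{1/2+\eps}$ w.h.p. Second, Proposition~\ref{prop:near}(a) couples $\B_{k'}$ with $\B_k$, uniformly in such $k'$. Third, $\nb\ge n^{1/2+\delta}$ implies $|m-\nb|\le Cn^{1/2+\eps}=o(\nb^{1-\delta/2})$, so Proposition~\ref{prop:near}(b) couples $\M_m$ with $\M_{\nb}$. Gluing these couplings concludes, since $\eps$ is arbitrary.
\end{proof}

Let $\mathbf e_1,\mathbf e_2$ be independent normalized Brownian excursions, and let $\mathcal T_{\mathbf e_1}$ be the CRT coded by $\mathbf e_1$.

\begin{theorem}\label{thm:limit}
Fix $u\in[0,u_C)$, where $\M_n^{(0)}=\B_n$. Then $\diam(\Mnu)=n^{1/d+o(1)}$ w.h.p., and
\begin{align}
\nb^{-1/2}\,Z_{\Mnu}&\tod(\mathbf e_1,\mathbf e_2),\label{eq:cvZ}\\
\nb^{-1/2}\cdot\tau(\Mnu)&\tod\mathcal T_{\mathbf e_1},\label{eq:cvT}\\
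a_{\nb}^{-1}\cdot\Mnu&\tod\cS .\label{eq:cvS}
\end{align}
The first convergence is for the uniform topology, and the other two are in the GHP sense.
\end{theorem}

\begin{proof}
For $u=1$, \eqref{eq:cvZ} is the invariance principle for excursions in the quadrant~\cite{DW}. For fixed $u<u_C$, the errors in Theorem~\ref{thm:coupling} are $n^{1/(2d)+o(1)}$ and $n^{1/4+o(1)}$. They are negligible compared with $n^{1/d+o(1)}$ and $\sqrt n$, respectively. This gives~\eqref{eq:cvZ}, the diameter by Theorem~\ref{thm:GP}, and~\eqref{eq:cvS} by~\eqref{eq:ghp} and Theorem~\ref{thm:OAI}. The first coordinate of $Z_\m$ codes $\tau(\m)$, so~\eqref{eq:cvZ} implies~\eqref{eq:cvT}.
\end{proof}

\begin{remark}
Together with~\cite{AFS}, this identifies the scaling limits of $\Mnu$ and of its spanning tree for every fixed $u$. Since Theorem~\ref{thm:coupling} controls $D$ and $Z$ at the same time, any joint uniform limit of $(D_{\M_n}/a_n,Z_{\M_n}/\sqrt n)$ also passes to all $u<u_C$.
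\end{remark}

\subsection{Phase transitions below the critical weight}

We now let $(u_n)$ be an arbitrary sequence of nonnegative weights. Note that $\theta\asymp\max(u_C-u_n,0)$.

\begin{theorem}\label{thm:window}
The random tree-rooted map $\Mnu$, with $u=u_n$, behaves as follows.
\begin{description}
\item[Map.] The convergence~\eqref{eq:cvS} holds if and only if
\begin{equation}\label{eq:condS}
\theta\,a_{\nb}/\log n\longrightarrow\infty .
\end{equation}
If this fails, no deterministic rescaling of $\Mnu$ converges to $\cS$, even in the Gromov--Hausdorff sense.
\item[Spanning tree.] Each of~\eqref{eq:cvZ} and~\eqref{eq:cvT} holds if and only if
\begin{equation}\label{eq:condT}
(u_C-u_n)\,n^{1/3}(\log n)^{-2/3}\longrightarrow+\infty .
\end{equation}
\item[Diameter.] If $u_n=u_C-n^{-\beta}$ with $0<\beta<1/2$, then w.h.p.
\[
\diam(\Mnu)=n^{\max\left(\frac{1-\beta}d,\;\beta\right)+o(1)}.
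\]
\end{description}
\end{theorem}

For $u_n=u_C-n^{-\beta}$, condition~\eqref{eq:condS} holds if $\beta<1/(d+1)$ and fails if $\beta>1/(d+1)$. Thus for $1/(d+1)<\beta<1/3$ the encoding walk has the same limit as for uniform tree-rooted maps, while the metric space does not.

The converse statements need lower bounds on distances. Call an edge of the block tree a \emph{bridge step} if it goes from a block $\lE\lW$ to its first child. The pendant map of that child is attached at the far end of a bridge. So if a descending path from the root of the block tree of an excursion $e$ has $j$ bridge steps, then $e$ has a vertex at distance at least $j$ from its root, and the first coordinate of $Z_e$ reaches $j$.

\begin{lemma}\label{lem:height}
Fix $\eps>0$ and assume that $u_n\ge1$. The following hold w.h.p.\ in $\Tnu$.
\begin{itemize}
\item[(i)] Every descending path with $H\ge\log^2n$ edges has at least $cH$ bridge steps.
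\item[(ii)] Every generation has at most $3\theta n+n^{1/2+\eps}$ nodes.
\item[(iii)] If $n^{-2/5}\le\theta\le n^{-1/5}$, at least $n^{1/20}$ children of the node of $\B^*$ have a subtree of height at least $H_0=\lfloor\log n/(100\,\theta)\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $p_n\ge n^{-C}$. If $u\le u_C$, then
\[
\PP(X_{2n+1}=-1)\ge\PP(X_{2n}\le0)\min_{0\le k\le n}\mu^u(2k),
\]
and $\PP(X_{2n}\le0)\ge1/(2n+1)$ by Markov's inequality. If $u>u_C$, the mean being $1$ gives $\mu^u(2k)=b_ky^{k-1}/(2B'(y))\le Ck^{-3}$ for $k\ge1$. It also gives $\mu^u(0)\ge1/2$ and $\mu^u(2)\ge c_0:=1/(2B'(\rho_B))$. We can thus write $\xi_i=\xi_i'+I_i\zeta_i$, where $I_i$ is Bernoulli with parameter $c_0$, $\xi_i'=1$ when $I_i=1$, and $\zeta_i$ is an independent fair sign. By truncation at $n$ and Chebyshev's inequality, with probability at least $1/2$ we have $|\sum_i(\xi'_i-1)|\le C\sqrt{n\log n}$ and $\sum_iI_i\ge c_0n$. The signs then bring $X_{2n+1}$, which is always odd, to $-1$ with probability at least $n^{-C}$.

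(i) In the unconditioned tree, the expected numbers of bridge steps and of edges leaving the root have ratio $p=1/(2B'(y))\ge c_0$. The expected number of paths of $H$ edges from the root with fewer than $c_0H/2$ bridge steps is therefore
\[
(1-\theta)^H\,\PP\big(\mathrm{Bin}(H,p)<c_0H/2\big)\le e^{-cH}.
\]
Sum over $H\ge\log^2n$ and over $2n+1$ starting nodes, and divide by $p_n$.

(ii) The variables $\min(\xi_i,n)$ are nonnegative, with mean $1-\theta-O(1/n)$ and second moment $O(\log n)$. Their sums thus have sub-Gaussian lower tails, with variance parameter $O(n\log n)$. So w.o.p.
\[
X_{2n+1}-X_j\ge-3\theta n-n^{1/2+\eps}\qquad\text{for all }j\le2n+1 .
\]
This remains true after conditioning $X$ to be the breadth-first walk of a tree with $2n$ edges, an event of probability $p_n$. Then $X_{2n+1}=-1$, and the size of each generation equals $X_j+1$ for some $j$.

(iii) The unconditioned tree has height at least $H$ with probability $\Phi^{\circ H}(1)$, where $\Phi(z)=\EE[1-(1-z)^{\xi_1}]$ is increasing. Since $\EE[\xi_1^{9/5}]\le C$, we have $\Phi(z)\ge(1-\theta)z-Cz^{9/5}$. This is at least $(1-2\theta)z$ for $z\le z_0=(\theta/C)^{5/4}$. By induction, $\Phi^{\circ H}(1)\ge z_0(1-2\theta)^H$. By Lemma~\ref{lem:jump}, the first $\lfloor\theta n\rfloor$ subtrees of the node of $\B^*$ are within $o(1)$, in total variation, of independent unconditioned trees. Among such trees, the number reaching height $H_0$ is binomial, with mean at least $c\,n\,\theta^{9/4}n^{-0.04}\ge c\,n^{0.06}$.
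\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
\emph{Sufficiency.} Assume~\eqref{eq:condS}. Since $a_m\le Cm^{1/3}$, we have $\theta\ge n^{-1/4}$ for large $n$, and so $\nb\ge n^{3/4}$. Both error terms for $D$ in Theorem~\ref{thm:coupling} are then $o(a_{\nb})$, and~\eqref{eq:cvS} follows from~\eqref{eq:ghp} and Theorem~\ref{thm:OAI}. Condition~\eqref{eq:condT} is equivalent to $\theta\sqrt{\nb}/\log n\to\infty$, and it implies $\nb\ge n^{2/3}$. Both error terms for $Z$ are then $o(\sqrt{\nb})$, which gives~\eqref{eq:cvZ} and~\eqref{eq:cvT}.

\emph{Necessity.} If~\eqref{eq:condS} fails, pass to a subsequence on which $\theta a_{\nb}=O(\log n)$. If~\eqref{eq:condT} fails, pass to one on which $\theta\sqrt{\nb}=O(\log n)$. Since $a_m=m^{1/d+o(1)}$ with $d<4$, in both situations $\theta\le n^{-1/5}$ eventually, and in particular $u_n\ge1$. After a further extraction, one of the following two cases holds.

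Suppose first that $\theta\le n^{-2/5}$. By Lemma~\ref{lem:height}(ii), w.h.p.\ all generations have at most $4n^{3/5}$ nodes. Then the block tree has height at least $cn^{2/5}$, and $\diam(\Mnu)\ge cn^{2/5}$ by Lemma~\ref{lem:height}(i). As $\sqrt{\nb}=O(n^{3/10})$, this rules out~\eqref{eq:cvT}, and hence~\eqref{eq:cvZ}. Moreover, all blocks have size at most $4n^{3/5}$, so by Lemma~\ref{lem:reg} w.h.p.\ their diameters are at most $n^{1/3}$. Each vertex of a geodesic is then within distance $n^{1/3}$ of a vertex visited by every path with the same ends. So geodesic triangles are $O(n^{1/3})$-thin, which is negligible compared with the diameter. Any Gromov--Hausdorff limit of a rescaling of $\Mnu$ is therefore a real tree, and $\cS$ is not one.

Suppose now that $n^{-2/5}\le\theta\le n^{-1/5}$, and let $r_n=\log n/\theta$. By Lemma~\ref{lem:height}(i) and (iii), w.h.p.\ there are $n^{1/20}$ vertices, in distinct pendant maps of $\B^*$, at mutual distances at least $cr_n$. Hence, for any $c_n=O(r_n)$, neither $c_n^{-1}\Mnu$ nor $c_n^{-1}\tau(\Mnu)$ is tight for the Gromov--Hausdorff topology. If $\sqrt{\nb}=O(r_n)$, this rules out~\eqref{eq:cvT} and~\eqref{eq:cvZ}. If $a_{\nb}=O(r_n)$, then $\diam(\Mnu)/r_n$ is tight by Theorems~\ref{thm:OAI} and~\ref{thm:coupling}, because $1/(2d)<1/5$. Since $\cS$ has positive diameter, convergence of $c_n^{-1}\Mnu$ to $\cS$ would force $c_n=O(r_n)$, a contradiction.

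\emph{Diameter.} Here $\theta\asymp n^{-\beta}$ and $\nb\asymp n^{1-\beta}$, with $1-\beta>1/2$. Theorems~\ref{thm:GP} and~\ref{thm:coupling} give the upper bound, and also the lower bound when $(1-\beta)/d>\beta$. Otherwise, Lemma~\ref{lem:height}(ii) with $\eps<1/2-\beta$ shows that the block tree has height at least $cn^\beta$ w.h.p., and Lemma~\ref{lem:height}(i) concludes.
\end{proof}

\section{Perspectives}

No power law for $(a_n)$ is asserted in~\cite{OAI}, and we do not prove one. If $(a_n)$ is regularly varying, then~\eqref{eq:cvS} reads $a_n^{-1}\Mnu\to(\theta(u)/\alpha)^{1/d}\,\cS$. If $a_n\asymp n^{1/d}$, then~\eqref{eq:condS} becomes $u_C-u_n\gg n^{-1/(d+1)}(\log n)^{d/(d+1)}$.

Theorem~\ref{thm:window} locates the end of the sphere phase, but not the point where the critical behaviour of~\cite{AFS} begins. We expect the map to converge to the CRT when $u_C-u_n$ is below a threshold of order $n^{-1/2+o(1)}$. Between these two windows, one could look for limits of the distances between finitely many sampled points.

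The coupling of Section~\ref{sec:coupling} should adapt to other families defined by forbidding small separators, such as simple or $3$-connected tree-rooted maps. In the latter case the core is not isometrically embedded, so a comparison between first-passage and graph distances would also be needed. It would also be interesting to know whether the convergence of conformal embeddings of tree-rooted maps~\cite{Hol,HY} extends to all $u<u_C$.

\end{document}
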